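\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Tuning toric patches to linear precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A toric patch is tuned by moving the points that index its blending functions. We show that a tuned patch has rational linear precision exactly when its tautological map pulls the canonical form of its polytope back to the invariant volume form of the torus. We deduce that in every dimension only finitely many combinatorial types of polytopes can be tuned to linear precision. In dimension three they have at most eight facets, and we classify, up to dilation, those for which the blending functions can be made smooth. In dimension $d$ we tune every smooth polytope with at most $d+3$ facets, and one with $3d-1$ facets.
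\end{abstract}

\maketitle

\section*{Introduction}

Krasauskas's toric patches~\cite{Kr02} extend B\'ezier triangles and tensor product patches to arbitrary lattice polytopes. They usually lack linear precision, the ability to reproduce affine functions. Garcia-Puente and Sottile proved that a toric patch has a rational reparametrization with linear precision if and only if its logarithmic toric differential is birational~\cite[Theorem~3.9]{GS}. This led to a classification for surfaces~\cite{BRS}. The link with maximum likelihood degree one has since produced structural results and examples in higher dimensions~\cite{ClCo,DDPS,DL}. Baumbach and Winter~\cite{BW} recently showed that only products of simplices have polynomial barycentric coordinates.

Krasauskas's original question~\cite{Kr06} permits more freedom. One may \emph{tune} the patch by moving the points that index its blending functions, and a pentagonal patch due to Kar\v{c}iauskas and Krasauskas acquires linear precision in this way~\cite[Example~3.16]{GS}. Problem~2 of~\cite{GS} asks which toric patches of dimension $d$ can be so tuned. We study the shapes of these patches, allowing any weights and any degree, that is, any dilation of the polytope.

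We first extend the criterion of~\cite{GS} to all tunings and replace birationality by one explicit identity, which involves the canonical form of the polytope (Theorem~\ref{T:criterion}). The identity constrains the polytope independently of the degree and the weights. As a result, only finitely many combinatorial types can be tuned in each dimension (Theorem~\ref{T:finite}).

In dimension three we obtain a classification. A lattice $3$-polytope has a dilate carrying a tuned toric patch with smooth rational blending functions and linear precision if and only if it is smooth, no facet has more than five sides, and it has either at most seven facets, or eight facets of which five lie in planes through a common point of $\P^3$ (Theorem~\ref{T:three}). Smoothness of the blending functions is the standing convention of~\cite{GS}. In any dimension we tune every smooth polytope with at most $d+3$ facets, where $d+3$ cannot be increased, as well as a smooth polytope with $3d-1$ facets (Theorems~\ref{T:few} and~\ref{T:many}). The number $3d-1$ is the largest possible for $d\leq3$. We have not been able to prove this for $d\geq 4$, where our upper bound is much larger.

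Section~1 contains the criterion and Section~2 the obstructions that follow from it. We construct tuned patches in Section~3 and classify the three-dimensional shapes in Section~4.

\section{Linear precision for tuned toric patches}

We recall tuned patches from~\cite{GS} and canonical forms from~\cite{ABL}, and then relate the two.

\subsection{Tuned patches}
Let $\calA\subset\Z^d$ be a finite set that affinely spans $\Z^d$, with convex hull $\Delta$ and positive weights $w_a$. Let $X$ be the normal toric variety of $\Delta$, with non-negative part $X_\geq$, and let $X_F$ be the orbit closure corresponding to a face $F$.

\begin{definition}
A \emph{tuning} assigns to each $a\in\calA$ a point $b_a$ of the smallest face of $\Delta$ containing $a$. Its \emph{tautological map} is
\[
 \psi(x)\ :=\ \frac1f\sum_{a\in\calA}w_ax^a\,b_a\,,\qquad\text{where}\quad f:=\sum_{a\in\calA}w_ax^a .
\]
This is a rational map $X\rat\P^d$ defined at every point of $X_\geq$. The tuned patch has \emph{rational linear precision} if $\psi\colon X_\geq\to\Delta$ is a homeomorphism and the blending functions $\beta_a:=(w_ax^a/f)\circ\psi^{-1}$ are rational. A lattice polytope is \emph{tunable} if some dilate of it carries such a patch, and \emph{smoothly tunable} if moreover the $\beta_a$ can be taken to be $C^\infty$ on that dilate.
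\end{definition}

When $b_a=a$ for all $a$, the map $\psi$ is the logarithmic toric differential of $f$. It is then a face-preserving homeomorphism $X_\geq\to\Delta$, the algebraic moment map.

\begin{remark}
Keeping $b_a$ in its face loses nothing. Suppose that the non-vertices are moved arbitrarily in $\Delta$ and that $\psi$ is a homeomorphism. For a facet $F$, it sends a positive point of $X_F$ to a boundary point of $\Delta$. That point is a strictly positive combination of the $b_a$ with $a\in F$. These include the vertices of $F$, so they all lie in $F$.
\end{remark}

A lattice polytope is \emph{smooth} if its toric variety is smooth.

\begin{proposition}\label{P:smooth}
A smoothly tunable polytope is smooth.
\end{proposition}

\begin{proof}
If a rational function $p/q$ is $C^\infty$ on $\Delta$, then Taylor expansion at a vertex $v$ shows that $q$ divides $p$ in the completed local ring at $v$, and hence in the local ring. So the blending functions define a morphism from a neighborhood of $v$ to the closure $Y\subset\P^{\calA}$ of the image of $x\mapsto[w_ax^a]$. It is inverse to the projection $Y\rat\P^d$ given by the $b_a$, which is regular at the fixed point over $v$. Thus $Y$ is smooth at that point. This means that the semigroup generated by $\calA-v$ is generated by a basis of $\Z^d$.
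\end{proof}

\subsection{Canonical forms}
Write $\ell_i\geq0$ for the facet inequalities of a $d$-polytope $\Delta$. We also regard the $\ell_i$ as linear forms on $\R^{d+1}$, defining hyperplanes $H_i\subset\P^d$. The \emph{canonical form} $\Omega_\Delta$ is the unique rational $d$-form on $\P^d$ whose only poles are simple poles along the $H_i$ and whose residues are the canonical forms of the oriented facets. For a point it is $\pm1$. It is additive under subdivisions, and $\Omega_\Delta=V(u)\,du$, where for interior $u$ the rational function $V(u)$ is the normalized volume of the polar of $\Delta-u$. See~\cite{ABL} or~\cite[\S1]{Lam}. If $\Delta$ is simple, then
\begin{equation}\label{E:simple}
 V\ =\ \sum_{v}\ c_v\prod_{H_i\ni v}\ell_i^{-1},
\end{equation}
a sum over the vertices with constants $c_v>0$. The form
\[
 \omega\ :=\ d\log x_1\wedge\dots\wedge d\log x_d
\]
satisfies the same residue recursion on the strata of $X$.

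By a \emph{divisor over} a variety we mean a prime divisor on some normal birational model. We use a standard fact about discrepancies~\cite[\S2.1]{Ko}. If a top-degree form on a smooth variety has only simple poles, along a simple normal crossing divisor $D$, then it has order at least $-1$ along every divisor over the variety. Equality can hold only for monomial valuations in the components of $D$. In particular, the poles of $\omega$ on all models are exactly the toric divisors.

A projective toric variety \emph{has type $\Delta$} if the face lattice of its polytope is identified with that of $\Delta$. We orient corresponding faces compatibly. The next lemma is a version of the pushforward formula of~\cite[\S7.3]{ABL}.

\begin{lemma}\label{L:trace}
Let $X$ have type $\Delta$. Suppose that $\pi\colon X\rat\P^d$ is defined at the torus fixed points and maps each $X_F$ dominantly to the span of $F$. Then the trace $\pi_*\omega$ equals $\Omega_\Delta$.
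\end{lemma}

\begin{proof}
Let $H$ be a prime divisor of $\P^d$. The form $\omega$ has at most simple poles along the divisors lying over $H$. So $\pi_*\omega$ has at most a simple pole along $H$, and its residue is the sum of the traces of their residues. A pole of $\omega$ over $H$ is toric, so its center on $X$ is some $X_F$. As $\pi$ is defined at the generic point of $X_F$, the span of $F$ is $H$. Thus $F$ is a facet and the pole is $X_F$ itself. By induction on $d$ the residue is $\Omega_F$, and these properties characterize $\Omega_\Delta$.
\end{proof}

\begin{theorem}\label{T:criterion}
For a tuned toric patch, the following are equivalent.
\begin{enumerate}
\item The patch has rational linear precision.
\item The map $\psi$ is birational.
\item We have $\psi^*\Omega_\Delta=\omega$, that is,
$V(\psi(x))\cdot\det\bigl(x_j\,\partial\psi_i/\partial x_j\bigr)=1$.
\end{enumerate}
\end{theorem}

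\begin{proof}
Moving each $b_a$ to $a$ along a segment gives a face-preserving homotopy from $\psi$ to the moment map. So $\psi$ maps each face of $X_\geq$ onto the corresponding face of $\Delta$, and Lemma~\ref{L:trace} gives $\psi_*\omega=\Omega_\Delta$. Hence (2) implies (3). Given (3), we have $\Omega_\Delta=\psi_*\psi^*\Omega_\Delta=(\deg\psi)\,\Omega_\Delta$, which is (2). Also (1) implies (2), as the blending functions give a rational inverse of $\psi$.

Assume (2). For a facet $F$, the divisor $X_F$ is not contracted, so $\psi|_{X_F}$ is birational. By induction this holds for every face, and so (3) holds on every face. Since $\Omega_F$ has no poles in the relative interior of $F$, the map $\psi$ from the positive part of $X_F$ to that relative interior is a local diffeomorphism. It is proper, hence a covering of a convex set, hence bijective. Thus $\psi\colon X_\geq\to\Delta$ is a homeomorphism with a rational inverse.
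\end{proof}

\section{The geometry of tunable polytopes}

Theorem~\ref{T:criterion} shows that a tunable polytope has the following property, which mentions neither weights nor lattice points. In this section polytopes need not be simple or rational.

\begin{definition}
A $d$-polytope $\Delta$ has a \emph{logarithmic chart} if there are generators $x_1,\dots,x_d$ of the function field of $\P^d$ with $\Omega_\Delta=\pm\, d\log x_1\wedge\dots\wedge d\log x_d$. Let $N_d$ be the supremum of the number of facets of such polytopes.
\end{definition}

\subsection{Obstructions}

\begin{lemma}\label{L:hereditary}
If $\Delta$ has a logarithmic chart, then so do its facets and its vertex figures.
\end{lemma}

\begin{proof}
Any pole of $\Omega_\Delta$ is a toric divisor for the coordinates $x$. The residue along it is therefore, up to sign, the product of the logarithmic differentials of $d-1$ generators of its function field. The residue along $H_i$ is the canonical form of a facet. For a vertex $v$, triangulate $\Delta$ by simplices containing $v$. Additivity shows that the residue along the exceptional divisor of the blowup of $v$ is the canonical form of the vertex figure.
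\end{proof}

A \emph{flat} is a non-empty intersection in $\P^d$ of two or more of the $H_i$. The next lemma adapts the classical use of adjoint systems to obstruct Cremona contractions of plane curves; see~\cite{CaCi}.

\begin{lemma}\label{L:obstruction}
Suppose that there are rational numbers $0\leq r_i<1$ and $\lambda\geq0$ and a non-zero form $Q$ such that $\sum_i r_i=d+1+\lambda\deg Q$ and
\begin{equation}\label{E:flats}
 \sum_{H_i\supset\Lambda}r_i\ \leq\ \operatorname{codim}\Lambda-1+\lambda\mult_\Lambda Q
\end{equation}
for every flat $\Lambda$. Then $\Delta$ has no logarithmic chart.
\end{lemma}

\begin{proof}
Let $\mathrm{vol}$ be the standard homogeneous $d$-form of degree $d+1$. For sufficiently divisible $m$, the expression $\eta:=(Q^\lambda\,\mathrm{vol}/\prod_i\ell_i^{r_i})^m$ is a rational $m$-canonical form on $\P^d$. Blow up the flats in order of increasing dimension~\cite{DP}. The result is smooth, and the strict transforms of the $H_i$ are smooth and disjoint. By~\eqref{E:flats}, they are the only possible poles of $\eta$, and these have order less than $m$. By the fact recalled in \S1.2, $\eta$ is regular along every other divisor over $\P^d$.

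Given a logarithmic chart, write $\eta=\varphi\,\omega^m$ on a smooth complete toric variety with torus coordinates $x$. The $H_i$ are poles of $\omega$, so none of them is a divisor in the torus. Hence $\varphi$ is regular on the torus. It vanishes along each boundary divisor, where $\eta$ has order greater than $-m$. Thus $\varphi=0$, a contradiction.
\end{proof}

No three facet hyperplanes contain a common subspace of codimension two, as one of the three inequalities would be redundant. Taking $Q=1$ and $r_i=\frac12$ on six sides of a polygon shows that $N_2\leq5$.

\subsection{Finiteness}

\begin{theorem}\label{T:finite}
For $d\geq2$ we have $N_d<(d+1)^{2d}(N_{d-1}+1)^2$. In particular, the tunable polytopes of a given dimension have finitely many combinatorial types.
\end{theorem}

\begin{proof}
We use induction, starting from $N_1=2$. Set $\epsilon:=(d+1)^{-2}$ and $M:=N_{d-1}+1$. Suppose that $\Delta$ has a logarithmic chart and at least $\epsilon^{-d}M^2$ facets. Call a set $S$ of at least $M$ facet forms a \emph{cluster} if every proper subspace of its span contains at most $\epsilon|S|$ of them.

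Every set of at least $\epsilon^{-d}M$ facet forms contains a cluster. Indeed, if the set is not a cluster, pass to a subset of smaller rank containing more than the fraction $\epsilon$ of it, and repeat. At least $M\geq 2$ forms remain after any $j\leq d$ steps. Two facet forms are never proportional, so the process stops before step $d$.

Thus fewer than $\epsilon^{-d}M$ facets lie in no cluster. By Lemma~\ref{L:hereditary}, each facet has fewer than $M$ neighbors, that is, facets sharing a ridge with it. So there is a facet which lies in a cluster and all of whose neighbors lie in clusters. At a vertex $v$ of this facet we find $d$ independent facet forms vanishing at $v$ and lying in clusters $S_1,\dots,S_d$, not necessarily distinct. Let $W_k$ be the span of $S_k$. By Lemma~\ref{L:hereditary}, fewer than $M$ facets contain $v$, so $W_k$ contains a form not vanishing at $v$. Hence there are $m_k,m_k'\in W_k$ such that the ratios $t_k:=m_k/m_k'$ are local coordinates at $v$. It follows that for general $m_k,m_k'\in W_k$ the map $t\colon\P^d\rat\C^d$ is dominant. Its fibers are linear, so it is birational. Write
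\[
 dt_1\wedge\dots\wedge dt_d\ =\ \frac{Q\;\mathrm{vol}}{(m_1'\cdots m_d')^2}\,,
\]
where $Q$ is a form of degree $d-1$.

For a flat $\Lambda$, let $K(\Lambda)$ be the set of $k$ such that all of $W_k$ vanishes on $\Lambda$. Along the exceptional divisor of the blowup of $\Lambda$, this $d$-form has order
\[
 o(\Lambda)\ =\ \operatorname{codim}\Lambda-1+\mult_\Lambda Q-2|K(\Lambda)| .
\]
The $t_k$ are regular along that divisor. So $o(\Lambda)\geq0$, and if $o(\Lambda)=0$ then the divisor is a hypersurface of $\C^d$, which $t^{-1}$ contracts to $\Lambda$. By Cramer's rule, $t^{-1}$ is given by a vector $p$ of $d+1$ polynomials of degree at most $d$. The non-zero polynomial $\det(p,\partial_1p,\dots,\partial_dp)$ has degree at most $d^2$ and vanishes on each contracted hypersurface. So at most $d^2$ flats have $o(\Lambda)=0$.

For each of these flats and each $k\notin K(\Lambda)$, delete from $S_k$ the forms vanishing on $\Lambda$. What remains is a set $S_k'$ with
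\[
 |S_k'|\ \geq\ (1-d^2\epsilon)|S_k|\ =\ (2d+1)\,\epsilon\,|S_k| .
\]
Distribute mass $2$ uniformly over each $S_k'$, and let $r_i$ be the total mass on $\ell_i$. Then $\sum r_i=2d=d+1+\deg Q$. A proper subspace of $W_k$ receives mass at most $2/(2d+1)$ from $S'_k$. Therefore $r_i<1$, and the indices $k\notin K(\Lambda)$ together contribute less than $1$ to $\sum_{H_i\supset\Lambda}r_i$. They contribute nothing when $o(\Lambda)=0$. In either case this sum is at most $2|K(\Lambda)|+o(\Lambda)$, which is~\eqref{E:flats} with $\lambda=1$. This contradicts Lemma~\ref{L:obstruction}.
\end{proof}

In dimension three a direct argument gives the sharp bound.

\begin{theorem}\label{T:eight}
Let $\Delta$ be a $3$-polytope with a logarithmic chart. Its facets and vertex figures have at most five sides, and it has at most eight facets. If it has eight, then five of its facet planes meet in a point of $\P^3$.
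\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{L:hereditary} and $N_2\leq 5$. For the rest, we apply Lemma~\ref{L:obstruction} with $\lambda=\frac12$, with $r_i=\frac12$ on $n$ chosen planes, and with $r_i=0$ on the others. Condition~\eqref{E:flats} holds along lines. So we reach a contradiction if there is a form $Q$ of degree $n-8$ with multiplicity at least $m-4$ at each point lying on $m$ chosen planes. For eight planes with no five concurrent, take $Q=1$. It remains to exclude nine or more facets.

Suppose that no six facet planes are concurrent, and choose any nine. Two points lie on at most two common planes. Four points, each on five of the nine planes, would give $20$ incidences. By convexity there would then be at least $7\binom22+2\binom32=13$ incidences between planes and pairs of these points, whereas there are at most $2\binom42=12$. So there are at most three such points, and $Q$ may be a plane through them.

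Suppose now that six facet planes meet at $p$. Then $p\notin\Delta$, by the bound on vertex figures. Lift $p$ to $\R^4$, and let $C$ be the cone over $\Delta$. Some facet form is negative at $p$. If there were only one, then its facet would map isomorphically onto the image of $C$ in $\R^4/\R p$, which has at least six sides. So at least two facet forms are negative at $p$, and likewise at least two are positive. Choose six planes through $p$ and four not through $p$. Any other point on five or more chosen planes lies on at most two of the six, and so on at least three of the four. If the four meet at a point $q$, let $Q$ be the square of a plane through $p$ and $q$. Otherwise there are at most four such points, each on exactly five chosen planes. Let $Q$ be a product of two planes through $p$ that together contain them.
\end{proof}

For example, no realization of the three-dimensional associahedron is tunable, although its nine facets are quadrilaterals and pentagons.

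\section{Constructing tuned patches}

From now on polytopes are simple and toric varieties are smooth and projective. We reduce tuning to finding certain birational maps, and then exhibit such maps.

\subsection{Equivalences}
For real rational functions $g,h$, write $g\doteq h$ if $g/h$ is regular and positive at every point of $\Delta$. Let $X$ have type $\Delta$, with primitive ray generators $n_i$ and boundary divisors $D_i$ indexed by the facets. Write $\Delta\approx X$ if a real birational map $\P^d\rat X$ is an isomorphism between Zariski neighborhoods of $\Delta$ and $X_\geq$ that carries each face of $\Delta$ onto the corresponding face of $X_\geq$. Define $X\approx X'$ in the same way. These \emph{equivalences} may be composed.

\begin{proposition}\label{P:tune}
Let $\Delta$ be a smooth lattice polytope with toric variety $X$. If $\Delta\approx X$, then $\Delta$ is smoothly tunable. Indeed, we may take $\calA=k\Delta\cap\Z^d$ for every large $k$.
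\end{proposition}

\begin{proof}
Let $\pi\colon X\rat\P^d$ be an equivalence. Embed $X$ by the monomials $y_a=x^a$ for $a\in\Delta\cap\Z^d$, and set $s:=\sum y_a$. The Wachspress coordinates~\cite{Wa} of $\Delta$ are functions $\lambda_v\doteq\prod_{H_i\not\ni v}\ell_i$ with $\sum\lambda_v=1$ and $\sum\lambda_v(u)\,v=u$.

Fix a large $k_0$. Let $q_v$ be the sum of the monomials of $k_0\Delta$ that lie on no facet missing the vertex $k_0v$. These monomials span the sections of $\mathcal O_X(k_0)(-\sum_{H_i\not\ni v}D_i)$, which has no base points. Therefore $\lambda_v\circ\pi=\rho_vq_v/s^{k_0}$ with $\rho_v$ regular and positive on $X_\geq$.

Choose representations $\rho_v=p_{vj}/p_j$ by real forms in $y$ of one degree, where the $p_j$ have no common zero on $X_\geq$. Then $\rho_v=p_v/p$, where $p:=\sum_jp_j^2$ and $p_v:=\sum_jp_jp_{vj}$ are positive on $X_\geq$. Add to $p_v$ a large multiple of the sum of the squares of generators of the ideal of $X$, using powers of $s$ to match degrees. This makes $p_v$ positive on the whole simplex $\{y\geq0,\ s=1\}$. By P\'olya's theorem~\cite{Po}, a form positive on that simplex has all its coefficients positive after multiplication by any high enough power of $s$. So we may assume that the $p_v$ have all coefficients positive and have any prescribed large degree $k-k_0$.

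Define $w_a$ and $b_a$ by
\[
 \sum_a w_ax^a=\sum_vq_vp_v\qquad\text{and}\qquad\sum_aw_ax^a\,b_a=\sum_vq_vp_v\cdot kv .
\]
For large $k$, every lattice point of $k\Delta$ is the sum of some $k_0v$ and $k-k_0$ lattice points of $\Delta$. So $w_a>0$ for all $a\in k\Delta\cap\Z^d$. If $a$ lies on a facet, then only the vertices of that facet contribute to $b_a$. Thus the $b_a$ form a tuning, and its tautological map is $k\pi$.
\end{proof}

The next lemma spares us from checking that inverse maps are regular.

\begin{lemma}\label{L:equiv}
Let $X$ have type $\Delta$, and let $\beta\colon\P^d\rat X$ be a real rational map with $\beta^*x^m\doteq\prod_i\ell_i^{\langle m,n_i\rangle}$ for all $m\in\Z^d$. Then $\beta$ is dominant. If it is birational, then it is an equivalence.
\end{lemma}

\begin{proof}
Let $u\in\Delta$, and choose a vertex $v$ of the smallest face containing $u$. Near $u$, the coordinates on the affine chart of $X$ at $v$ pull back to positive units times the forms $\ell_i$ vanishing at $v$. So $\beta$ is regular on $\Delta$, preserves faces, and is \'etale at the vertices. In particular it is dominant.

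If $\beta$ is birational, then it is a local isomorphism at the vertices, and Lemma~\ref{L:trace} applied to $\beta^{-1}$ gives $\beta^*\omega=\pm\Omega_\Delta$. By~\eqref{E:simple}, $V\doteq\prod_i\ell_i^{-1}$. Comparing the two forms in the coordinates above shows that $\beta$ is \'etale at every $u\in\Delta$. By Zariski's main theorem it is an open immersion near $\Delta$. Then $\beta(\Delta)$ is open and closed in $X_\geq$, so it equals $X_\geq$.
\end{proof}

We use two operations on equivalences.
\begin{itemize}
\item \textbf{Blowing up.} An equivalence $X\approx X'$ lifts to the blowups along corresponding strata.
\item \textbf{Twisting.} Let $z_i$ be the Cox coordinates of $X$, and let $I$ be a set of indices. For $i\in I$, let $h_i$ be a ratio of homogeneous polynomials in the variables outside $I$, both positive over $X_\geq$. Suppose that $X'$ has the same type as $X$, and that its grading is obtained by adding $\deg h_i$ to $\deg z_i$ for $i\in I$. Then $z_i\mapsto h_iz_i$ defines an equivalence $X\approx X'$.
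\end{itemize}
For instance, a toric $\P^r$-bundle over $Y$ is equivalent to $Y\times\P^r$. Indeed, each line bundle on $Y$ is a ratio of two very ample ones, and the sum of the monomial sections of a very ample bundle is positive over $Y_\geq$.

\subsection{Polytopes with few facets}
Call $\Delta$ \emph{pentagonal} if its facets fall into non-empty groups $I_1,\dots,I_5$, indexed modulo $5$, so that a set of facets has empty intersection exactly when it contains some $I_k\cup I_{k+2}$.

We recall Batyrev's classification~\cite[\S4, Theorems~5.7 and~6.6]{Ba}. If $X$ has at most $d+3$ rays, then its type is a product of simplices or is pentagonal. In the first case $X$ is a tower of projective space bundles. In the second, after a dihedral relabeling of the groups, the Cox coordinates in $I_1,\dots,I_5$ have respective degrees
\begin{equation}\label{E:degrees}
 (1,-1,0),\quad(-c_i,1,1),\quad(1,0,0),\quad(-c_i,0,1),\quad(0,1,0),
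\end{equation}
for some integers $c_i$, $i\in I_2\cup I_4$.

\begin{lemma}\label{L:few}
Suppose that $\Delta$ is combinatorially a product of simplices, or that it is pentagonal and every linear relation among the $\ell_i$ has constant coefficients on $I_1$ and on $I_5$. Then $\Delta\approx X$ for every $X$ of type $\Delta$.
\end{lemma}

\begin{proof}
In the first case, twisting shows that $X$ is equivalent to a product of projective spaces. The facet forms belonging to each factor define a map from $\P^d$ to this product. Its fibers are linear, so Lemma~\ref{L:equiv} applies.

In the second case set $L_k:=\sum_{i\in I_k}\ell_i$. The relations among the $\ell_i$ form a space of dimension two, so some non-zero relation omits $I_5$. Setting all but one form in each group to zero gives a face that is a pentagon, and a non-zero relation among four sides of a pentagon has alternating signs. Varying the chosen forms one at a time shows that our relation equates a positive combination $m_5$ of the forms in $I_1\cup I_3$ with a positive combination of those in $I_2\cup I_4$. Likewise there is a form $m_1$ that is a positive combination of the forms in $I_2\cup I_4$ and also of those in $I_3\cup I_5$. Both $m_1$ and $m_5$ are positive on $\Delta$. Define
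\begin{equation}\label{E:pentagon}
 F_0:=\frac{L_2L_3}{L_5m_5},\qquad F_1:=\frac{L_3L_4}{L_1m_1},\qquad F_{k+1}:=\frac{F_k}{(1+F_k)F_{k-1}} .
\end{equation}
The last formula is a form of the classical pentagon recurrence. As $L_k$ and $L_{k+2}L_{k+3}$ have no common zero on $\Delta$, induction gives $F_k\doteq L_{k+2}L_{k+3}/L_k$.

Fixing general values of the ratios of the $\ell_i$ within each group cuts out a plane. On it, general level sets of $F_0$ and $F_1$ are conics with no common component. Both pass through the three distinct points $L_1=L_3=0$, $L_2=L_4=0$, and $L_3=L_5=0$, so they meet in at most one further point. Thus a general fiber of the map given by those ratios and $F_0,F_1$ has at most one point. By~\eqref{E:pentagon}, the same holds for any pair $F_k,F_{k+1}$.

These conclusions are preserved by dihedral relabeling, so we may now assume that $X$ has the degrees~\eqref{E:degrees}. Set $Z_k:=\sum_{i\in I_k}z_i$. The polynomial $Z_3+Z_1Z_5$ has degree $(1,0,0)$ and is positive over $X_\geq$. Twisting by its powers, we may assume that all $c_i=0$. The function field of $X$ is then generated by the ratios within groups together with $Z_4Z_5/Z_2$ and $Z_5Z_1/Z_3$. Map $\P^d$ to $X$ by $z_i=g_k\ell_i$ for $i\in I_k$, where $g_1=g_4=g_5=1$, and where $g_2,g_3\doteq1$ are chosen so that these two functions pull back to $F_2$ and $F_3$. By Lemma~\ref{L:equiv} this map is dominant, hence birational, hence an equivalence.
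\end{proof}

\begin{theorem}\label{T:few}
Every smooth lattice $d$-polytope with at most $d+3$ facets is smoothly tunable. For each $d\geq2$, some smooth $d$-polytope with $d+4$ facets is not tunable.
\end{theorem}

\begin{proof}
Scale $\ell_i$ to have linear part $n_i$. A relation among the $\ell_i$ is then a relation among the $n_i$. In the pentagonal case its coefficients are a linear function of the degrees~\eqref{E:degrees}, so they are constant on $I_1$ and on $I_5$. Apply Lemma~\ref{L:few} and Proposition~\ref{P:tune}. For the second claim, truncate three vertices of a dilated standard simplex. The result has a hexagonal face, which Lemma~\ref{L:hereditary} and $N_2\leq5$ forbid.
\end{proof}

\subsection{A polytope with many facets}
Let $P_d\subset\R^d$ have coordinates $u,t_1,\dots,t_{d-1}$ and facet forms
\[
 A_0=u,\quad B_d=d-u,\quad A_j=d-t_j+u-j,\quad B_j=d-t_j,\quad C_j=t_j,
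\]
for $1\leq j\leq d-1$. It is a fiber product of $d-1$ pentagons over $[0,d]$. The pellytopes~\cite{BTT} have the same number of facets.

\begin{theorem}\label{T:many}
The polytope $P_d$ has $3d-1$ facets and is smoothly tunable. Hence $N_d\geq3d-1$, with equality for $d\leq3$.
\end{theorem}

\begin{proof}
The facet $C_j$ is disjoint from $A_j$ and $B_j$. Also $u\leq i$ on $A_i$ and $u\geq k$ on $B_k$, so $A_i$ and $B_k$ are disjoint for $i<k$. At a vertex, $u$ is an integer and the normals of the facets through it form a lattice basis. So $P_d$ is a smooth lattice polytope.

Set $s_j:=d\cdot A_j/C_j$ and $s_j':=(d+u-j)B_j/C_j$, so that $s_j-s_j'=u-j$. Define
\[
 E_0:=u,\qquad E_j:=\frac{E_{j-1}s_j}{E_{j-1}+s_j'},\qquad \zeta_j:=\frac{E_{j-1}}{s_j'},\qquad \xi:=\frac{E_{d-1}}{B_d},
\]
and then, in descending order,
\[
 f_{d-1}:=\frac{\xi}{1+\xi},\qquad f_{j-1}:=\frac{f_j+\zeta_j}{1+\zeta_j},\qquad \tau_j:=\frac{\zeta_j}{f_j}.
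\]
On $P_d$, the form $B_j$ has no common zero with $A_0\cdots A_{j-1}C_j$, nor $C_j$ with $A_jB_j$, nor $B_d$ with $A_0\cdots A_{d-1}$. Induction therefore gives $E_j\doteq A_0\cdots A_j$ and then $f_j\doteq A_0\cdots A_j$. Thus
\[
 \xi\doteq\frac{A_0\cdots A_{d-1}}{B_d}\qquad\text{and}\qquad\tau_j\doteq\frac{C_j}{A_jB_j},
\]
and $(\xi,\tau)$ is a map as in Lemma~\ref{L:equiv} to the toric variety of $P_d$.

We invert it. From $\xi$ and $\tau$ we recover $f_{d-1},\zeta_{d-1},f_{d-2},\dots,\zeta_1$ in turn. The differences $e_j:=u-E_j$ satisfy $e_0=0$ and $e_j=(e_{j-1}+j\zeta_j)/(1+\zeta_j)$, so they are determined. Then $\xi=(u-e_{d-1})/(d-u)$ determines $u$, and $s_j'=(u-e_{j-1})/\zeta_j$ determines $t_j$. So the map is birational, and Proposition~\ref{P:tune} applies. The last claim follows from $N_2\leq 5$ and Theorem~\ref{T:eight}.
\end{proof}

\section{Toric patches of dimension three}

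We show that the conditions of Proposition~\ref{P:smooth} and Theorem~\ref{T:eight} are sufficient.

\begin{theorem}\label{T:three}
A lattice $3$-polytope is smoothly tunable if and only if it is smooth, each facet has at most five sides, and either
\begin{enumerate}
\item it has at most seven facets, or
\item it has eight facets, five of whose planes meet in a point of $\P^3$.
\end{enumerate}
Exactly seven combinatorial types occur.
\end{theorem}

\subsection{The seven types}
By the enumeration of simple $3$-polytopes with at most eight facets~\cite[\S A.5]{Oda}, eight types have no facet with six or more sides. Four have at most six facets: the simplex, the triangular prism, the cube, and the wedge over a pentagon. The wedge is pentagonal, and we label its one group of size two as $I_3$. Lemma~\ref{L:few} then applies to every realization of these four types. The others are the pentagonal prism, the cube with one vertex truncated, the cube with two opposite vertices truncated, and the type of $P_3$.

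The last type is obtained from a prism with sides $1,2,3,h,5$ and ends $t,g$ by truncating the edge $h\cap t$ with a facet $4$. Its pairs of disjoint facets are
\begin{equation}\label{E:pairs}
 13,\quad 35,\quad 52,\quad 24,\quad 41,\quad tg,\quad th,\quad g4,\quad h1,\quad h2,
\end{equation}
and it has the symmetries $(4\,h)(t\,g)$ and $(1\,4)(2\,h)(3\,g)(5\,t)$.

Five concurrent facet planes of a simple polytope bound a cone over a pentagon whose apex is not in the polytope. Non-consecutive sides of this cone give disjoint facets, so the graph of disjoint pairs contains a $5$-cycle. For the cube with two opposite vertices truncated this graph is bipartite, so that type violates (2). The graph~\eqref{E:pairs} has four $5$-cycles, and its symmetries permute them transitively. In case (2) we may thus assume that $\Delta$ has the type of $P_3$ and that the planes $1,\dots,5$ are concurrent. The polytope $P_3$ itself satisfies (2), and the other six types clearly have smooth realizations.

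By Proposition~\ref{P:tune}, Theorem~\ref{T:three} now follows from two lemmas.

\begin{lemma}\label{L:some}
Let $\Delta$ be combinatorially a pentagonal prism or a cube with one vertex truncated, or let it have the type of $P_3$ with the planes $1,\dots,5$ concurrent. Then $\Delta\approx X$ for some $X$ of type $\Delta$.
\end{lemma}

\begin{lemma}\label{L:all}
For each of these three types, all $X$ of that type are equivalent.
\end{lemma}

\subsection{Proof of Lemma~\ref{L:some}}
In each case we give a birational map as in Lemma~\ref{L:equiv}. A letter naming a facet also denotes its linear form.

\smallskip\noindent\emph{The pentagonal prism.}
Let $\ell_1,\dots,\ell_5$ be the sides and $t,g$ the ends, and set $\theta:=t/(t+g)$. Each level $\theta\in[0,1]$ cuts $\Delta$ in a pentagon. The coefficients of the relations among four of its sides are determinants, which are polynomials in $\theta$ with no zeros in $[0,1]$. So the formulas~\eqref{E:pentagon}, applied on each level, define rational functions $F_0\doteq\ell_2\ell_3/\ell_5$ and $F_1\doteq\ell_3\ell_4/\ell_1$. Then $(F_0,F_1,t/g)$ is a birational map to the product of a toric surface with five rays and $\P^1$.

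\smallskip\noindent\emph{The truncated cube.}
Let $z$ be the triangle, $y_1,y_2,y_3$ its neighbors, and $y_i'$ the facet opposite $y_i$. Omitting the inequality $z\geq0$ leaves the cone over a combinatorial cube.

The cross product of the three forms $\tau_iy_i-\sigma_iy_i'$ is a vector in $\R^4$ that is multilinear in the pairs $(\sigma_i,\tau_i)$. Its eight coefficients are non-zero multiples of the vertices of that cube. The multipliers have the same sign, as one sees for adjacent vertices from the antisymmetry of the determinant in $y_i,y_i'$. Substituting $(\sigma_i,\tau_i)=(y_i(u),y_i'(u))$ therefore gives $\pm J(u)\,u$ with $J\doteq1$. Applying $z$, we find that $Z:=Jz$ is multilinear in the pairs $(y_i,y_i')$. Its coefficient of $y_1'y_2'y_3'$ is negative and its other seven coefficients are positive.

Write $Z=T_1+T_2+T_3-T_0$, where $T_1$, $T_2$, $T_3$, $T_0$ collect the terms containing $y_1$, $y_1'y_2$, $y_1'y_2'y_3$, $y_1'y_2'y_3'$, respectively. On the cube, $T:=T_1+T_2+T_3$ vanishes only at the truncated vertex, so $T\doteq1$. The functions $x_i:=T_iZ/(T_0T)$ satisfy
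\begin{equation}\label{E:cube}
 x_1\doteq\frac{y_1z}{y_1'y_2'y_3'},\qquad x_2\doteq\frac{y_2z}{y_2'y_3'},\qquad x_3\doteq\frac{y_3z}{y_3'} .
\end{equation}
These exponents are the rays of a tower of $\P^1$-bundles blown up at the fixed point $y_1\cap y_2\cap y_3$. With $s:=x_1+x_2+x_3$ we have $T_i/T_0=x_i(1+s)/s$. These ratios determine $y_3/y_3'$, $y_2/y_2'$, $y_1/y_1'$ in turn, and hence $u$. So the map is birational.

\smallskip\noindent\emph{The type of $P_3$.}
Let $p\in\R^4$ span the common kernel of $\ell_1,\dots,\ell_5$. It lies on the line of the edge $1\cap2$ but not on that edge, whose ends are on $t$ and $g$. So $t(p)g(p)<0$, and the edge $3\cap4$ likewise gives $t(p)h(p)<0$. Scale $g$ and $h$ so that $\gamma:=t+g$ and $\eta:=t+h$ vanish at $p$. Both are positive on $\Delta$.

The forms vanishing at $p$ have the basis $\ell_3,\ell_4,\ell_5$. Each of $g-h$, $\ell_1$, $\ell_2$ is positive at both ends of the edge $4\cap h$ and is non-positive at the vertex $1\cap2\cap g$. After positive rescalings we therefore have
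\[
 g-h=a_0-\ell_4,\qquad\ell_1=a_1-\ell_4,\qquad\ell_2=a_2-\ell_4,
\]
where $a_0,a_1,a_2$ are positive combinations of $\ell_3$ and $\ell_5$. The form $a_1-a_2=\ell_1-\ell_2$ is positive on the edge $2\cap3$ and negative on $5\cap1$. So we may rescale $\ell_3$ and $\ell_5$ to get $a_1-a_2=\ell_5-\ell_3$. Define
\[
 x_1:=\frac{\ell_1(a_2h\gamma+a_0t\ell_2)}{\ell_3\ell_4h\gamma},\qquad
 x_2:=\frac{\ell_2(a_1h\gamma+a_0t\ell_1)}{\ell_5\ell_4h\gamma},\qquad
 x_3:=\frac{t\ell_4}{g\eta}.
\]
By~\eqref{E:pairs}, the $a_j$ and the two sums in parentheses are positive on $\Delta$. Thus $x_1\doteq\ell_1/(\ell_3\ell_4h)$, $x_2\doteq\ell_2/(\ell_5\ell_4h)$, and $x_3\doteq t\ell_4/g$. These exponents are the rays of the blowup of $S\times\P^1$ along $h\cap t$, where $S$ is the surface whose rays $1,2,3,h,5$ are $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$.

To invert the map, set $\kappa:=1+1/x_3$. Using $g\eta-h\gamma=t(g-h)$, we find
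\[
 \frac{\ell_3}{\ell_5}=\frac{1+x_2}{1+x_1},\qquad \frac{h\gamma}{t}=\kappa\ell_4-a_0,\qquad
 \ell_3x_1=\frac{(a_1-\ell_4)(\kappa a_2-a_0)}{\kappa\ell_4-a_0}.
\]
Normalize $\ell_5=1$. The first equation determines $\ell_3$ and hence the $a_j$. The third then determines $\ell_4$, and hence $\gamma$ and $\eta$. The second, with $t+h=\eta$, determines $t$. So the map is birational.\qed

\subsection{Proof of Lemma~\ref{L:all}}
Here the name of a facet also denotes its ray generator. We use Mori's classification of extremal contractions of threefolds, in its toric form~\cite{Mo,Re}. A smooth projective toric threefold is $\P^3$, or a projective space bundle, or the blowup of a smooth projective toric threefold along a stratum, or else it has a triangular facet $z$ whose neighbors satisfy $y_1+y_2+y_3=2z$.

A blowup is recorded by a relation expressing the exceptional ray as a sum of two or three of its neighbors. Blowing down does not increase the number of sides of any facet. We argue by induction on the number of rays, the case of at most six rays being Lemma~\ref{L:few}. By blowing up equivalences, \emph{two varieties of the same type that are blowups with the same relation are equivalent.} So it suffices to connect the different relations by varieties that satisfy two of them. Blowdowns with six rays are automatically projective~\cite{KS}.

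\smallskip\noindent\emph{The pentagonal prism.}
A bundle of this type is a $\P^1$-bundle, so it is equivalent to $S\times\P^1$ for a surface $S$ with five rays. These products are all equivalent, by Lemma~\ref{L:few}. The possible blowup relations are $n_i=n_{i-1}+n_{i+1}$ and $n_i=t+g$. The first holds for some product $S\times\P^1$. Both hold for the bundle over $\P^1$ with that fiber $S$ and with $t+g=n_i$.

\smallskip\noindent\emph{The truncated cube.}
This is not the type of a bundle. The possible blowup relations are $z=y_1+y_2+y_3$ and $y_i'=y_j+y_j'$ for $i\neq j$. The fan of~\eqref{E:cube} satisfies both $z=y_1+y_2+y_3$ and $y_1'=y_2+y_2'$. Permuting the indices connects all the relations.

Suppose finally that $y_1+y_2+y_3=2z$. Take the $y_i'$ as a basis and write $y_i=-\sum_jA_{ij}y_j'$. Comparing the determinants of adjacent cones shows that the proper principal minors of $A$ equal $1$ and that $\det A=2$. So, after renumbering, $A_{12}A_{23}A_{31}=1$ and the other off-diagonal entries vanish. If these three entries were all $1$, then a polytope with this fan would have facet inequalities $u_i\geq0$ and $u_i+u_{i+1}\leq c_i$. Its vertices on the three axes would give $c_i<c_{i-1}$ for all $i$ modulo $3$, which is impossible. Hence some $A_{i,i+1}=-1$, and $X$ is a blowup with the relation $y_{i+1}'=y_i+y_i'$.

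\smallskip\noindent\emph{The type of $P_3$.}
This is not the type of a bundle and it has no triangles, so $X$ is a blowup along a curve. Each of the quadrilaterals $1,2,4,h$ gives two possible relations. Blow up $S\times\P^1$ along $h\cap t$, where $S$ has rays $1,2,3,h,5$. The result satisfies $n_4=t+h$. By the choice of $S$, it can also be made to satisfy any one of
\[
 n_1=n_5+n_2,\qquad n_2=n_1+n_3,\qquad h=n_3+n_5 .
\]
The corresponding blowdown is projective, being a blowup of $S'\times\P^1$ for a surface $S'$ with four rays. This connects four of the eight relations. The symmetry $(4\,h)(t\,g)$ fixes $n_1=n_5+n_2$, so it connects $h=g+n_4$ and $n_4=n_3+n_5$ to them. The symmetry $(1\,4)(2\,h)(3\,g)(5\,t)$ exchanges $n_4=t+h$ with $n_1=n_5+n_2$, so it connects the remaining two, $n_1=t+g$ and $n_2=t+g$.\qed

\medskip
Two questions remain open.

\medskip\noindent\textbf{Problem 1.} Is $N_d=3d-1$ for all $d$?

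\medskip\noindent\textbf{Problem 2.} Which singular lattice $3$-polytopes satisfying the conditions of Theorem~\ref{T:eight} are tunable? By Proposition~\ref{P:smooth}, their blending functions cannot be smooth.

\begin{thebibliography}{99}

\bibitem{ABL} N. Arkani-Hamed, Y. Bai, and T. Lam, \emph{Positive geometries and canonical forms}, J. High Energy Phys. (2017), no.~11, 039.

\bibitem{Ba} V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{BW} T. Baumbach and M. Winter, \emph{Rational barycentric coordinates and low degree adjoints}, arXiv:2611.02110.

\bibitem{BTT} L. Bossinger, M. Telek, and H. Tillmann-Morris, \emph{Binary geometries from pellytopes}, preprint, 2024.

\bibitem{BRS} H.-C. Graf von Bothmer, K. Ranestad, and F. Sottile, \emph{Linear precision for toric surface patches}, Found. Comput. Math. \textbf{10} (2010), 37--66.

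\bibitem{CaCi} A. Calabri and C. Ciliberto, \emph{On Cremona contractibility of unions of lines in the plane}, arXiv:1503.05850.

\bibitem{ClCo} P. Clarke and D. Cox, \emph{Moment maps, strict linear precision, and maximum likelihood degree one}, Adv. Math. \textbf{370} (2020), 107233.

\bibitem{DDPS} I. Davies, E. Duarte, I. Portakal, and M.-\c{S}. Sorea, \emph{Families of polytopes with rational linear precision in higher dimensions}, arXiv:2109.08151.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{DL} E. Duarte, F. Lazzeri, B. Li, L. Piazza, B. Reinke, and N. Wolf, \emph{Maximum likelihood degrees of 3D polytopes built from polygons of ML degree one}, arXiv:2611.20286.

\bibitem{GS} L. D. Garcia-Puente and F. Sottile, \emph{Linear precision for parametric patches}, Adv. Comput. Math. \textbf{33} (2010), 191--214. Numbering as in arXiv:0706.2116.

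\bibitem{KS} P. Kleinschmidt and B. Sturmfels, \emph{Smooth toric varieties with small Picard number are projective}, Topology \textbf{30} (1991), 289--299.

\bibitem{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{Kr02} R. Krasauskas, \emph{Toric surface patches}, Adv. Comput. Math. \textbf{17} (2002), 89--113.

\bibitem{Kr06} R. Krasauskas, \emph{B\'ezier patches on almost toric surfaces}, Algebraic geometry and geometric modeling, Springer, 2006, 135--150.

\bibitem{Lam} T. Lam, \emph{An invitation to positive geometries}, arXiv:2208.05407.

\bibitem{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem{Oda} T. Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem{Po} G. P\'olya, \emph{\"Uber positive Darstellung von Polynomen}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

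\bibitem{Re} M. Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry II, Birkh\"auser, 1983, 395--418.

\bibitem{Wa} J. Warren, \emph{Barycentric coordinates for convex polytopes}, Adv. Comput. Math. \textbf{6} (1996), 97--108.

\end{thebibliography}

\end{document}
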